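# Robust Regulation of a Multiproduct Monopolist

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator knows neither the demand nor the costs of a monopolist that decides what to sell as well as how much. I find a policy with the least worst-case regret. For any number $n\ge2$ of products, a flat tax is optimal: the firm keeps the share $1/(2-\alpha)$ of its sales revenue, where $\alpha$ is the welfare weight on profit. The minimax regret is exactly $e^{-1/(2-\alpha)}$ times the largest possible value of the market. The price cap and subsidy that are optimal for one product can have as much regret as closing the industry. The tax is an instance of a general rule. If the regulator's knowledge of demand, whatever it is, applies separately to two or more designs of the product, then it is optimal to pay the same share of the least value consistent with the firm's sales. For arbitrary knowledge of demand and $\alpha<1$, an optimal policy is the fixed point of an explicit contraction.

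## 1 Introduction

Regulated firms choose their products. A hospital decides which treatments to offer, and a network operator decides which technology to deploy. A regulator who does not know demand has to worry that the firm charges too much or sells too little. He also has to worry that it sells the wrong thing.

Guo and Shmaya (2019, 2025) solve the regulator's problem without the last concern. Their firm has one product. Their regulator knows an upper bound $\bar v$ on consumers' values, puts weight $\alpha\in[0,1]$ on profit, and minimizes his worst-case regret. A price cap combined with a capped piece-rate subsidy is then optimal. What is optimal when the firm has several products? And how should the regulator use whatever else he knows about demand?

The first question has the same answer for every number of products above one. If the regulator cares only about consumers, he should leave prices free and take half of the firm's revenue. If he cares about total surplus, he can do no better than leave the firm alone. In between, he should let the firm keep the share $1/(2-\alpha)$ of its revenue. This policy does not depend on $\bar v$.

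The reason is that price caps and piece-rate subsidies both make the firm's pay insensitive to its price. Price is the only evidence that one product is better than another, so under these instruments the firm can switch to an inferior product without losing anything. A flat tax preserves its stake in what consumers are willing to pay.

The second question has a related answer. Call the *revealed value* of the firm's sales the least value to consumers that is consistent with those sales and with the regulator's knowledge. If he knows nothing, revealed value is revenue. If he knows the demand, it is the true value. I show that paying the share $1/(2-\alpha)$ of revealed value is exactly optimal for every set of demands, provided that the firm chooses between at least two designs, each of which may have any demand in that set.

The paper makes three contributions. First, it solves the multiproduct problem in closed form and identifies features of every solution (Theorems 3.1–3.3). Second, it solves the problem for arbitrary knowledge of demand: in closed form when there is a choice of design, and by a Bellman equation in general (Theorems 4.1 and 4.2). Third, it shows that knowing the firm to be a natural monopoly is worth little. The possible gain over the flat tax is exponentially small in the number of products (Theorem 4.3).

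**Related literature.** The closest work is Guo and Shmaya (2019, 2025). I take from it the criterion, the class of policies, and the use of unit-elastic and rectangular demands in lower bounds. The fraction $1/(2-\alpha)$ appears there as the ratio of the price cap to $\bar v$, and Lemma 5.1 below extends their bound on an unregulated firm's profit. The 2019 version proposes additional knowledge as a direction for research. To my recollection, the published version treats known upper and lower bounds on the demand for the single product.

The Bayesian theory starts with Baron and Myerson (1982). Lewis and Sappington (1988) and Armstrong (1999) allow private information about both demand and cost. Armstrong and Sappington (2007) survey the difficulties of that multidimensional problem. Among recent robust approaches, Bergemann, Heumann and Morris (2025) show that a constant share of a *known* power utility attains the best competitive ratio against unknown convex costs. Mishra, Patil and Pavan (2025) select among maxmin mechanisms by means of a conjectured model.

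That a monopolist may choose the wrong product, and that a regulator lacks the information to correct it, goes back to Spence (1975). Kremer and Snyder (2015, 2018) bound such distortions and identify truncated unit-elastic demand as the extreme case. Weyl and Tirole (2012) show in a Bayesian model that market power screens for valuable products. The same force drives the results here, where it leads to an exact optimum over all policies.

Paying for revealed value extends the scheme of Loeb and Magat (1979), who assume that demand is known, and that of Finsinger and Vogelsang (1981), who approximate surplus from observed sales. My upper bounds use a linear share to turn a guarantee for the firm into one for the regulator, as in Hurwicz and Shapiro (1978), Chassang (2013) and Carroll (2015). The contraction argument is that of Shapley (1953) and Blackwell (1965). The new step there is the reduction of the regulator's problem to such an equation.

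## 2 Environment

A firm can sell $n$ products in a market of size one. Its output lies in $Q=\{q\in\mathbb R^n_+:\sum_iq_i\le1\}$. A *demand* is a concave function $U:Q\to\mathbb R$ with $U(0)=0$ and
$$0\le U(q)-U(z)\le \bar v\sum_i(q_i-z_i)\qquad\text{whenever } z\le q. \tag{1}$$
Here $U(q)$ is the gross value of $q$ to consumers. The products may be substitutes or complements. In the leading example, each consumer wants one unit of one product and has an arbitrary vector of values in $[0,\bar v]^n$, and $U(q)$ is the value of the best assignment of $q$.

A *record* is a pair $(q,p)\in Q\times[0,\bar v]^n$. Its *revenue* is $p\cdot q$. It is *feasible* if consumers do not wish to buy less:
$$U(q)-p\cdot q\ \ge\ U(z)-p\cdot z\qquad\text{for all } 0\le z\le q. \tag{2}$$
In particular, $U(q)\ge p\cdot q$ at a feasible record.

A *cost function* $C:Q\to\mathbb R_+$ is increasing and lower semicontinuous, with $C(0)=0$. Monotonicity is always meant weakly. A pair $(U,C)$ is a *scenario*. For $n=1$ this is the model of Guo and Shmaya, with the left derivative of $U$ as inverse demand.

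#### Regulatory policies

A *policy* is an upper semicontinuous real function $\rho$ on records, with $\rho(0,0)\ge0$. The number $\rho(q,p)$ is the firm's total pay, after taxes and subsidies. Consumers' surplus and the firm's profit are
$$\mathrm{CS}=U(q)-\rho(q,p),\qquad \mathrm{FP}=\rho(q,p)-C(q).$$
The firm knows the scenario and picks a feasible record that maximizes $\mathrm{FP}$. Such a best response exists because the feasible set is compact. The regulator's payoff is $\mathrm{CS}+\alpha\,\mathrm{FP}$.

#### Complete information

Let $\mathrm{OPT}=\max_q\,(U(q)-C(q))$. Since $\mathrm{FP}\ge0$ at a best response, the regulator never gets more than $\mathrm{OPT}$. An informed regulator can get $\mathrm{OPT}$ by offering to reimburse the cost of one efficient output.

#### Regret

The regret is therefore
$$\mathrm{RGRT}=\mathrm{OPT}-(\mathrm{CS}+\alpha\,\mathrm{FP}).$$
Equivalently, it is the lost surplus plus $(1-\alpha)\mathrm{FP}$.

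#### The regulator's problem

The worst-case regret $\mathrm{WCR}(\rho)$ is the supremum of $\mathrm{RGRT}$ over all scenarios and all best responses. Its infimum over policies is the *minimax regret*, and a policy that attains it is *optimal*. Throughout,
$$\beta=1-\alpha,\qquad \phi=\frac1{2-\alpha},\qquad r^*=\bar v\,e^{-\phi}.$$
Note that $(1+\beta)\phi=1$, so $1-\phi=\beta\phi$.

## 3 Main result

I first bound the regret of every policy from below and then give a policy that meets the bound.

Consider a good product whose inverse demand is $\min(\bar v,r^*/z)$. It can create the value $(1+\phi)r^*$, but never earns more revenue than $r^*$. If revenue up to this level is poorly paid, a fixed cost keeps the good product off the market. If it is well paid, the firm can collect the same pay from an inferior product, one whose whole value is its revenue. Consumers then lose the good product and pay a rent as well. The regulator cannot tell in advance which product is which.

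**Theorem 3.1 (Lower bound on worst-case regret).** *If $n\ge2$, every policy has worst-case regret at least $r^*$.*

**Theorem 3.2 (Optimal policy).** *For every $n$, the flat tax*
$$\rho(q,p)=\frac{p\cdot q}{2-\alpha} \tag{3}$$
*has worst-case regret at most $r^*$. For $n\ge2$ it is therefore optimal, and the minimax regret is $\bar v\,e^{-1/(2-\alpha)}$.*

The second product raises the minimax regret, and further products add nothing. The table gives the values in units of $\bar v$.

| | $\alpha=0$ | $\alpha=1/2$ | $\alpha=1$ |
|---|---|---|---|
| One product (Guo and Shmaya) | 0.500 | 0.333 | 0.206 |
| Two or more products | 0.607 | 0.513 | 0.368 |

The single-product solution can do much worse than this. It pays $\min(qk,\,qp+s)$, where $k=\phi\bar v$, and for $\alpha\le1/2$ it requires $s\ge\alpha k$. Take such an $\alpha$ and any policy that uses this formula when only one product is sold. Let every consumer value product 1 at $\bar v$ and product 2 at $\beta k$. Let either product be free to make, and joint production prohibitively costly. Selling product 2 to everyone earns the maximal pay $k$. The regulator then gets $\beta k-k+\alpha k=0$, and his regret is $\bar v$. This equals the worst-case regret of banning production.

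The next theorem shows that the tax and the absence of a price cap are necessary. Say that a record is *on axis $i$* if $q_l=0$ for all $l\ne i$.

**Theorem 3.3.** *Let $n\ge2$ and $\alpha<1$, and let $\rho$ be optimal. For every product $i$:*

1. *(Tax) Every record on axis $i$ satisfies $\;p\cdot q-\rho(q,p)\ge(1-\phi)\min(p\cdot q,\,r^*)$.*
2. *(No price cap) For every $t\in[e^{-\phi},1]$, some record on axis $i$ with $q_i=t$ and $p_i=r^*/t$ is paid exactly $\phi r^*$.*

So no optimal policy subsidizes a firm that sells one product. Taking $t=e^{-\phi}$, every optimal policy offers strictly more for selling this quantity at the price $\bar v$ than at any lower price. One feature of the single-product solution does survive: under (3), pay per unit never exceeds $\phi\bar v$.

## 4 Discussions

### 4.1 Incorporating additional knowledge

I now allow any set of outputs, any observable data, and any knowledge of demand. An *industry* consists of the following.

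- A partially ordered set $X$ of outputs, with least element $0$.
- A set $\Omega$ of records. Each record $\omega$ specifies an output $x(\omega)$. Exactly one record, $o$, has output $0$.
- A nonempty set $\mathcal D$ of demands, which represents the regulator's knowledge. A demand $D=(U,F)$ consists of an increasing function $U:X\to\mathbb R_+$ with $U(0)=0$ and a set $F\subseteq\Omega$ of feasible records, containing at least one record for each output.

The functions $U$ are uniformly bounded. Records that are feasible under no demand are discarded. A cost function is any increasing $C:X\to\mathbb R_+$ with $C(0)=0$. A policy is any $\rho:\Omega\to\mathbb R$ that is bounded above and has $\rho(o)\ge0$.

Payoffs and regret are as before, with $\mathrm{OPT}=\sup(U-C)$. Best responses need not exist. The regret in a scenario is accordingly defined as the supremum of $\limsup \mathrm{RGRT}$ over sequences of feasible records whose profits converge to the firm's supremal profit.

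Define the *revealed value* of a record, and the most that can be revealed by producing at most $y$:
$$L(\omega)=\inf\{U(x(\omega)):(U,F)\in\mathcal D,\ \omega\in F\},\qquad \bar L_D(y)=\sup\{L(\omega):\omega\in F,\ x(\omega)\le y\}.$$
Let
$$r(\mathcal D)=\sup_{D\in\mathcal D,\ y\in X}\ \bigl(U(y)-\phi\,\bar L_D(y)\bigr).$$

Given an industry, the *industry with $J$ designs* consists of $J$ copies of $X$ and $\Omega$, joined at $0$ and $o$. The firm picks one design and then operates within it. Each design has its own cost function and its own demand in $\mathcal D$, and all combinations are possible. The policy may depend on the design chosen.

**Theorem 4.1 (A share of revealed value).** *Fix any industry.*

1. *The policy $\rho=\phi L$ has worst-case regret $r(\mathcal D)$. This is at most $1+2\phi\le3$ times the minimax regret.*
2. *In the industry with $J\ge2$ designs, $\rho=\phi L$ is optimal, and the minimax regret is $r(\mathcal D)$.*

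The optimal policy ignores the design. It is therefore also optimal when the design is a hidden choice of quality. Here are four examples.

*Known demand.* If $\mathcal D$ is a singleton, the firm is paid $\phi U$. For $\alpha=1$ this is the Loeb–Magat scheme.

*Knowledge of shape.* Take the model of Section 2 and any set of demands that contains the linear functions $U(z)=p\cdot z$. Then $L(q,p)=p\cdot q$, and the rule is the flat tax.

*A lower bound on values.* With one product and values known to lie in $[\underline v,\bar v]$, revealed value is $q\max(p,\underline v)$. The rule is a flat tax with a guaranteed minimum price.

*Repeated sales.* One product is sold in $T$ equally weighted periods under the same unknown inverse demand $V\le\bar v$. Outputs are paths in $[0,1]^T$, ordered coordinatewise. A record $(q_t,p_t)_{t\le T}$, with $p_t=0$ when $q_t=0$, is feasible if $p_t\le V(q_t)$ for all $t$. Then
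$$L=\frac1T\sum_{t}\int_0^{q_t}\max\{p_s:q_s\ge z\}\,dz .$$
When quantities rise and prices fall, the $t$-th term is $p_tq_t+\sum_{s<t}q_s(p_s-p_{s+1})$. This is revenue plus the Finsinger–Vogelsang measure of accumulated consumer gains. With a choice of design, a share of $L$ is exactly optimal at every horizon. Its regret approaches the known-demand value $(1-\phi)\bar v$:
$$(1-\phi)\bar v\ \le\ r(\mathcal D)\ \le\ (1-\phi)\bar v+3\bar v/\sqrt T. \tag{4}$$

Without a choice of design, the share rule need not be optimal, as the single-product case shows. The next theorem covers every industry. For a function $\rho$ on records, let
$$R^\rho_D(y)=\sup\{\rho(\omega):\omega\in F,\ x(\omega)\le y\}.$$
For $r\in\mathbb R$ define
$$(\mathcal T_r\rho)(\omega)=\inf_{D\in\mathcal D:\ \omega\in F}\ \inf_{y\in X}\ \max\Bigl\{\phi\bigl(R^\rho_D(y)+d\bigr),\ \alpha R^\rho_D(y)+d\Bigr\},\quad\text{where } d=r+U(x(\omega))-U(y).$$

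**Theorem 4.2 (Arbitrary knowledge of demand).** *Fix any industry and $\alpha<1$.*

1. *$\mathcal T_r$ is a contraction with modulus $1/(2-\alpha)$ on the bounded functions on $\Omega$. Let $\rho_r$ be its fixed point.*
2. *The map $r\mapsto\rho_r(o)$ is continuous and strictly increasing, and has a unique zero $\hat r$.*
3. *The minimax regret is $\hat r$. The policy $\rho_{\hat r}$ is optimal, and every optimal policy lies pointwise below it.*

Cost functions do not appear in this equation. Although the firm's private information is a pair of functions, an optimal policy can be found by value iteration and bisection on one number. The case $\alpha=1$ is obtained in the limit. The worst-case regret of a fixed policy exceeds its value at $\alpha=1$ by an amount in $[0,\beta\sup\rho]$, so the policies of Theorem 4.2 become optimal for total surplus as $\alpha\uparrow1$.

### 4.2 Natural monopoly

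Return to Section 2. The proof of Theorem 3.1 uses a firm that can make either of two products but not both. A regulator may know that joint production is never a disadvantage, that is, that $C$ is subadditive.

Call $C$ a *set-up cost function* if the products can be partitioned into groups so that each group has a fixed cost, incurred when any of its products is sold, and there are no other costs. Such functions are subadditive and have decreasing average cost along rays.

**Theorem 4.3.** *Let $n\ge2$, and restrict costs to any class that contains the set-up cost functions. Every policy has worst-case regret at least*
$$\Bigl(1-\tfrac32\,\phi(1-\phi)^{n-1}\Bigr)r^*\ \ge\ \Bigl(1-\tfrac32\,2^{-n}\Bigr)r^* .$$

For $\alpha=1$, laissez-faire thus remains exactly optimal with two products. For any $\alpha$, no policy improves on the flat tax by more than 0.6% once there are eight products.

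### 4.3 Rationing and other assumptions

As in Guo and Shmaya, the firm may ration or withhold a product. The guarantee of Theorem 3.2 also holds if it must clear the market, because the proof only uses deviations to market-clearing prices.

The proof of Theorem 3.1 gives positive value to only two products, and depends on demand only along the axes. It therefore applies when consumers are known to have unit demand. It also applies when products have different bounds $\bar v_1\ge\bar v_2\ge\cdots$. No policy then has regret below $\bar v_2e^{-\phi}$, and the flat tax has regret at most $\bar v_1e^{-\phi}$.

All results concern deterministic policies. Apart from Theorem 4.3, I do not treat knowledge about costs.

## 5 Proofs

### 5.1 Preliminaries

Normalize $\bar v=1$ and write $m=r^*=e^{-\phi}$. Let
$$H(z)=\int_0^z\min(1,m/t)\,dt,\qquad u=H(1)=(1+\phi)m .$$
The first lemma says that a valuable output allows a large revenue. The second gives demands for which revenue is small.

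**Lemma 5.1.** *Fix a demand $U$ and $y\in Q$. Let $\mu(y)$ be the supremum of $p\cdot q$ over feasible records with $q\le y$. Then $U(y)\le\phi\,\mu(y)+m$.*

*Proof.* Assume $y\ne0$ and let $I$ be its support. The function $g(t)=U(ty)$ is concave and 1-Lipschitz on $[0,1]$.

For $t\in(0,1)$, the point $ty$ is interior to $Q\cap\mathbb R^I$ in $\mathbb R^I$. So the restriction of $U$ to this face has a supergradient $(p_i)_{i\in I}$ at $ty$, with entries in $[0,1]$ by (1). Put $p_i=1$ for $i\notin I$. By (1) again, $ty$ maximizes $U(z)-p\cdot z$ over $Q$. Hence $(ty,p)$ is feasible.

If $g$ is differentiable at $t$, then $g'(t)=p\cdot y\le\mu(y)/t$. Therefore
$$U(y)=\int_0^1g'(t)\,dt\le m+\int_m^1\frac{\mu(y)}t\,dt=m+\phi\,\mu(y).\qquad\square$$

**Lemma 5.2.** *If $\ell$ is a demand, so is $H\circ\ell$. Every record feasible under $H\circ\ell$ has revenue at most $m$.*

*Proof.* The first statement holds because $H$ is concave, increasing and 1-Lipschitz, with $H(0)=0$. Let $(q,p)$ be feasible and $t\in(0,1)$. By (2), the inequality $\ell(tq)\ge t\ell(q)$, and $H'(z)\le m/z$,
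$$(1-t)\,p\cdot q\le H(\ell(q))-H(t\ell(q))\le m\log(1/t).$$
Divide by $1-t$ and let $t\uparrow1$. $\square$

### 5.2 Lower bound on worst-case regret

Fix a policy $\rho$ and put $w=\mathrm{WCR}(\rho)$. Let $\rho_0=\max_p\rho(0,p)\ge0$. Fix $M>\max\rho$, so that a firm never incurs the cost $M$. Define
$$a_i=\max\{\rho(q,p):(q,p)\text{ is on axis }i,\ p\cdot q\le m\}.$$
Records with zero output lie on every axis, so $a_i\ge\rho_0$.

The first claim measures the regret from keeping a product off the market.

**Claim 1.** *Let $V:[0,1]\to[0,1]$ be decreasing and $U(q)=\int_0^{q_i}V$. If every feasible record on axis $i$ is paid at most $a$, then $w\ge\int_0^1V-a$. In particular,*
$$w\ge u-a_i. \tag{5}$$

*Proof.* Give product $i$ the fixed cost $a$, and the group of all other products the fixed cost $M$. Producing nothing is a best response and gives the regulator at most zero, while $\mathrm{OPT}\ge\int_0^1V-a$. For (5), take $U(q)=H(q_i)$ and use Lemma 5.2. $\square$

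The second claim measures the regret from replacing the product with an inferior one.

**Claim 2.** *Let $i\ne j$, and let $(q,p)$ be a record on axis $j$ with pay $t=\rho(q,p)$. Then*
$$w\ge u-a_i-p\cdot q+t+\beta\min(t,a_i). \tag{6}$$

*Proof.* Take the demand $U(z)=H(z_i)+p_j\min(z_j,q_j)$. The record $(q,p)$ is feasible, and every output on axis $j$ is worth at most $p\cdot q$. Feasible records on axis $i$ have revenue at most $m$, so they are paid at most $a_i$.

Let $\omega$ be a best-paid feasible record on axis $j$, and let $t'\ge\max(t,\rho_0)$ be its pay. Put $\pi=\min(t',a_i)\ge\rho_0$. Let a nonzero output cost $t'-\pi$ on axis $j$, $a_i-\pi$ on axis $i$, and $M$ elsewhere. This cost function is increasing and lower semicontinuous.

No feasible record earns more than $\pi$, and $\omega$ earns $\pi$. (If $\omega$ has zero output, then $t'=\rho_0=\pi$.) So $\omega$ is a best response. It gives the regulator at most $p\cdot q-t'+\alpha\pi$, while $\mathrm{OPT}\ge u-(a_i-\pi)$. Thus
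$$w\ge u-a_i-p\cdot q+t'+\beta\min(t',a_i).$$
The right side is increasing in $t'$, and $t'\ge t$. $\square$

### 5.3 Proof of Theorem 3.1

Choose $i\neq j$ with $a_j\ge a_i$. Apply (6) to a record that attains $a_j$. This gives
$$w\ge u-m+(a_j-a_i)+\beta a_i. \tag{7}$$
Adding $\beta$ times (5) yields $(1+\beta)w\ge(1+\beta)u-m$. Hence $w\ge u-\phi m=m$. $\square$

### 5.4 Proof of Theorem 3.2

Fix a scenario and a best response $(q,p)$ to (3). For every $y\in Q$, monotonicity of $C$ and Lemma 5.1 give
$$\mathrm{FP}\ge\phi\,\mu(y)-C(y)\ge U(y)-C(y)-m .$$
So $\mathrm{FP}\ge\mathrm{OPT}-m$. Since $U(q)\ge p\cdot q$ and costs are nonnegative,
$$\mathrm{CS}\ge(1-\phi)\,p\cdot q=\beta\rho(q,p)\ge\beta\,\mathrm{FP}.$$
Therefore $\mathrm{CS}+\alpha\,\mathrm{FP}\ge\mathrm{FP}\ge\mathrm{OPT}-m$. $\square$

### 5.5 Proof of Theorem 3.3

Now $w=m$ and $\beta>0$. By (5), $a_i\ge\phi m$ for every $i$. If $j\ne i$ and $a_j\ge a_i$, then (7) reads
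$$0\ge(a_j-a_i)+\beta(a_i-\phi m).$$
Both terms are nonnegative, so both vanish. Hence $a_i=\phi m$ for every $i$.

*Part 1.* For a record on any axis, with pay $t$, (6) now reads
$$t+\beta\min(t,\phi m)\le p\cdot q.$$
The left side is strictly increasing in $t$ and equals $m$ at $t=\phi m$. So $t\le\phi\,p\cdot q$ if $p\cdot q\le m$, and $t\le p\cdot q-\beta\phi m$ otherwise. This is part 1.

*Part 2.* Suppose that it fails at $t_0\in[m,1]$. By part 1, $\rho<\phi m$ on the compact set of records on axis $i$ with $q_i=t_0$ and revenue at most $m$. By upper semicontinuity and compactness, there are $\delta>0$ and $m<t_1<t_2<1$ such that $\rho\le\phi m-\delta$ at all records on axis $i$ with $q_i\in[t_1,t_2]$ and revenue at most $m$.

For $0<\eta<\min(\delta,m)$, let
$$V(z)=\begin{cases}\min\bigl((m-\eta)/t_1,\ m/z\bigr),& t_1<z\le t_2,\\ \min\bigl(1,\ (m-\eta)/z\bigr),&\text{otherwise.}\end{cases}$$
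This function is decreasing and left-continuous. Under $U(q)=\int_0^{q_i}V$, a feasible record on axis $i$ either has revenue at most $m-\eta$, or has $q_i\in(t_1,t_2]$ and revenue at most $m$. In both cases it is paid at most $\phi(m-\eta)$.

On $(t_1,t_2]$ we have $V(z)=m/z$, except on an interval of length $O(\eta)$ where the difference is $O(\eta)$. Hence
$$\int_0^1V=(m-\eta)\bigl(1-\log(m-\eta)\bigr)+\eta\log\frac{t_2}{t_1}+O(\eta^2)=u-\phi\eta+\eta\log\frac{t_2}{t_1}+O(\eta^2).$$
Claim 1 gives $w\ge m+\eta\log(t_2/t_1)+O(\eta^2)$. This exceeds $m$ for small $\eta$, a contradiction. $\square$

### 5.6 Worst-case regret in a general industry

The following lemma eliminates the cost function. Define
$$\Gamma(t,s)=t-s+\beta\min(t,s)=\min\{(1+\beta)t-s,\ t-\alpha s\}.$$
This function is continuous, and increasing in $t$.

**Lemma 5.3.** *In any industry and for any policy $\rho$,*
$$\mathrm{WCR}(\rho)=\sup_{D=(U,F)\in\mathcal D}\ \sup_{\omega\in F,\ y\in X}\ \Bigl(U(y)-U(x(\omega))+\Gamma\bigl(\rho(\omega),R^\rho_D(y)\bigr)\Bigr). \tag{8}$$

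*Proof.* Fix $D$ and write $R=R^\rho_D$.

*Upper bound.* Fix $C$, and let $\omega\in F$ have profit $\pi$ within $\varepsilon$ of the supremum. For any $y$, monotonicity of $C$ gives $C(y)+\pi\ge R(y)-\varepsilon$. Since $\pi\le\rho(\omega)$,
$$C(y)+\alpha\pi\ge R(y)-\beta\rho(\omega)-\varepsilon .$$
Since $C(y)\ge0$,
$$C(y)+\alpha\pi\ge\alpha\,(C(y)+\pi)\ge R(y)-\beta R(y)-\varepsilon.$$
The regret at $\omega$ is the supremum over $y$ of
$$U(y)-U(x(\omega))+\rho(\omega)-(C(y)+\alpha\pi).$$
By the two inequalities, it exceeds the right side of (8) by at most $\varepsilon$. Let $\varepsilon\to0$.

*Lower bound.* Fix $\omega\in F$ and $y$, and put $x=x(\omega)$. Let $\pi=\min(R(x),R(y))\ge\rho(o)$ and $M>\sup\rho$. Put $C(0)=0$. For $z\ne0$, let $C(z)$ be the smallest applicable number among the following: $R(x)-\pi$ if $z\le x$; $R(y)-\pi$ if $z\le y$; and $M$. Then $C$ is increasing, and no feasible record earns more than $\pi$.

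Choose feasible records with output at most $x$ whose pay tends to $R(x)$. Each costs at most $R(x)-\pi$, so their profits tend to $\pi$. Each is worth at most $U(x)$. Also $\mathrm{OPT}\ge U(y)-R(y)+\pi$. The regret in this scenario is therefore at least
$$U(y)-R(y)+\pi-\bigl(U(x)-R(x)+\alpha\pi\bigr)=U(y)-U(x)+\Gamma(R(x),R(y)).$$
Finally, $R(x)\ge\rho(\omega)$. $\square$

Taking $\omega=o$ in (8), and using $R^\rho_D(y)\ge\rho(o)\ge0$, gives
$$\mathrm{WCR}(\rho)\ge U(y)-R^\rho_D(y)\qquad\text{for all }D,\ y. \tag{9}$$

### 5.7 Proof of Theorem 4.1

*Part 1.* For $\rho=\phi L$ we have $R^\rho_D=\phi\bar L_D$. If $\omega\in F$, then
$$\Gamma\bigl(\phi L(\omega),\phi\bar L_D(y)\bigr)\le L(\omega)-\phi\bar L_D(y)\le U(x(\omega))-\phi\bar L_D(y).$$
So (8) gives $\mathrm{WCR}(\phi L)\le r(\mathcal D)$, and (9) gives equality.

Now let $\rho$ be any policy, with worst-case regret $w\ge0$. Subtracting $\rho(o)$ from it does not raise regret, so assume $\rho(o)=0$. Fix $D$ and $y$, and put $s=R^\rho_D(y)$. There are three bounds.

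- By (9), $U(y)-s\le w$.
- Use (8) with comparison output $0$ and every demand under which $\omega$ is feasible. This gives $\rho(\omega)\le L(\omega)+w$ when $\rho(\omega)\ge0$, and the inequality is trivial otherwise. Hence $s-\bar L_D(y)\le w$.
- Use (8) with feasible records whose output is at most $y$ and whose pay tends to $s$. This gives $\beta s\le w$.

Therefore
$$U(y)-\phi\bar L_D(y)=(U(y)-s)+\phi\,(s-\bar L_D(y))+\phi\beta s\le(1+2\phi)w .$$

*Part 2.* Passing to $J$ designs changes neither $L$ nor $r(\mathcal D)$. By part 1, $\phi L$ has worst-case regret $r(\mathcal D)$ there.

Let $\rho$ be any policy for $J$ designs, with worst-case regret $w$. Fix $D=(U,F)\in\mathcal D$ and $y\in X$. Let $s_j$ be the value of $R^\rho_D(y)$ computed within design $j$. Relabel the designs so that $s_2\ge s_1$.

Fix $\varepsilon>0$. Choose a record $\omega\in F$ of design 2 with $x(\omega)\le y$ and $\rho(\omega)\ge s_1-\varepsilon$. Then choose $D'=(U',F')\in\mathcal D$ with $\omega\in F'$ and
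$$U'(x(\omega))\le L(\omega)+\varepsilon\le\bar L_D(y)+\varepsilon .$$
Give design 1 the demand $D$ and design 2 the demand $D'$. Apply (8) to the record $\omega$ of design 2 and the output $y$ of design 1. Letting $\varepsilon\to0$,
$$w\ge U(y)-\bar L_D(y)+\beta s_1 .$$
By (9), $w\ge U(y)-s_1$. Adding $\beta$ times this to the previous inequality gives $(1+\beta)w\ge(1+\beta)U(y)-\bar L_D(y)$. So $w\ge U(y)-\phi\bar L_D(y)$ for all $D$ and $y$. $\square$

*Proof of (4).* The lower bound follows from $V\equiv\bar v$ and $y=(1,\dots,1)$, since $\bar L_D\le U$.

For the upper bound, fix $V$ and $y$. Let $k=\lceil\sqrt T\rceil$, and let $b$ be the $k$-th largest coordinate of $y$. Replace the $k$ largest coordinates by $b/k,2b/k,\dots,b$, and charge the highest feasible price in each period. The resulting record reveals a lower bound on $V$ whose integrated error on $[0,b]$ is at most $\bar v/k$. All unchanged coordinates are at most $b$. Hence
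$$U(y)-\bar L_D(y)\le\bar v\,(k/T+1/k)\le3\bar v/\sqrt T.$$
Now use $U-\phi\bar L_D=(1-\phi)U+\phi(U-\bar L_D)$. $\square$

### 5.8 Proof of Theorem 4.2

*Part 1.* We have $\alpha\le\phi<1$, because $\alpha(2-\alpha)\le1$ and $\alpha<1$. The map $\rho\mapsto R^\rho_D(y)$ is increasing and 1-Lipschitz in the supremum norm. The map $s\mapsto\max\{\phi(s+d),\alpha s+d\}$ is increasing and $\phi$-Lipschitz. Taking an infimum preserves both properties. Since the functions $U$ are uniformly bounded, $\mathcal T_r$ maps bounded functions to bounded functions. So $\mathcal T_r$ is an increasing contraction with modulus $\phi$.

*Part 2.* For $h>0$,
$$\mathcal T_r\rho+\phi h\le\mathcal T_{r+h}\rho\le\mathcal T_r\rho+h .$$
Iterate $\mathcal T_{r+h}$ starting from $\rho_r$. The first step raises the function by an amount between $\phi h$ and $h$. Later steps are nonnegative, and their norms shrink by the factor $\phi$. Hence
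$$\rho_r+\phi h\le\rho_{r+h}\le\rho_r+\frac h{1-\phi}.$$
So $r\mapsto\rho_r(o)$ is a continuous, strictly increasing bijection of $\mathbb R$.

*Part 3.* The inequality $\Gamma(t,s)\le d$ is equivalent to $t\le\max\{\phi(s+d),\alpha s+d\}$. By Lemma 5.3, a policy $\rho$ therefore satisfies
$$\mathrm{WCR}(\rho)\le r\quad\Longleftrightarrow\quad\rho\le\mathcal T_r\rho. \tag{10}$$
The function $\rho_{\hat r}$ is a policy, since it is bounded and $\rho_{\hat r}(o)=0$. By (10), its worst-case regret is at most $\hat r$.

Conversely, let $\rho$ be a policy with worst-case regret $r$, which is finite by (8). Let $M$ be a constant above $\rho$. By (10) and monotonicity,
$$\rho\le\mathcal T_r^k\rho\le\mathcal T_r^kM\longrightarrow\rho_r .$$
Thus $\rho_r(o)\ge\rho(o)\ge0$, which implies $r\ge\hat r$. If $\rho$ is optimal, then $r=\hat r$ and $\rho\le\rho_{\hat r}$. $\square$

### 5.9 Proof of Theorem 4.3

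Let $w$ be the worst-case regret of $\rho$ over the restricted class. Subtract $\rho_0$ from $\rho$, which does not raise regret, so that $\rho_0=0$. Assume $w\le m$, since otherwise there is nothing to prove. Claim 1 uses a set-up cost function, so (5) still holds. Order the products so that $a_1\ge a_2\ge\dots\ge a_n$. Then
$$a_1\ge u-w\ge\phi m. \tag{11}$$

Let $B_j$ be the highest pay of a record that has revenue at most $m$ and sells only products in $\{1,\dots,j\}$. Thus $a_1=B_1\le\dots\le B_n$. The idea is that low regret forces this sequence to grow geometrically, while the risk of overproduction bounds its last term.

*Step 1: $B_n\le m+w$.* Let $(x,p)$ attain $B_n$. If $x=0$, then $B_n=0$. Otherwise take $U(z)=\sum_lp_l\min(z_l,x_l)$ and a single fixed cost $B_n$ for the group of all products. Since $U\le m$, every feasible record has revenue at most $m$. So $(x,p)$ is a best response with zero profit, and the regret is at least $B_n-m$.

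*Step 2: the increments.* Fix $j<n$ and let $\Delta=B_{j+1}-B_j$. Let $(x,p)$ attain $B_j$, and take
$$U(z)=H\Bigl(z_{j+1}+\sum_{l\le j}p_l\min(z_l,x_l)\Bigr).$$
By Lemma 5.2, this is a demand under which feasible revenue is at most $m$. Because $p\cdot x\le m$, we have $U(z)=p\cdot z$ for $z\le x$. So $(x,p)$ is feasible and $U(x)\le m$.

Put $\pi=\max(a_1-\Delta,0)\le B_j$. Give the group $\{1,\dots,j\}$ the fixed cost $B_j-\pi$, product $j+1$ the fixed cost $\Delta$, and the remaining products the fixed cost $M$. The firm's profit from a nonzero output is then at most

- $B_j-(B_j-\pi)=\pi$ if it sells from the first group only;
- $a_{j+1}-\Delta\le\pi$ if it sells product $j+1$ only;
- $B_{j+1}-(B_j-\pi)-\Delta=\pi$ if it sells from both.

The record $(x,p)$ earns $\pi$. (If $x=0$, then $B_j=\pi=0$.) So it is a best response. It gives the regulator at most $m-B_j+\alpha\pi$, while $\mathrm{OPT}\ge u-\Delta$. Hence
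$$u-m-w+B_j\le\Delta+\alpha\pi=\max(\Delta,\ \alpha a_1+\beta\Delta). \tag{12}$$

*Step 3: the recursion.* Put $K_j=u-m-w+B_j-\alpha a_1$, so that $\Delta=K_{j+1}-K_j$. Inequality (12) says that $K_j\le\max(\Delta-\alpha a_1,\ \beta\Delta)$. Together with (11) and $\alpha\phi=2\phi-1$, this gives $K_j\le\psi(K_{j+1})$, where
$$\psi(K)=\max\Bigl\{\tfrac12\bigl(K-(2\phi-1)m\bigr),\ (1-\phi)K\Bigr\}.$$
The function $\psi$ is increasing, and $\psi(K)=(1-\phi)K$ for $K\le m$.

Step 1 and (11) give $K_n\le u-\alpha\phi m=(2-\phi)m$. Since $\phi\ge1/2$,
$$K_{n-1}\le\psi\bigl((2-\phi)m\bigr)=\tfrac32(1-\phi)m\le m .$$
Iterating, $K_1\le\frac32(1-\phi)^{n-1}m$. On the other hand, by (11),
$$K_1=u-m-w+\beta a_1\ge(1+\beta)(u-w)-m=\frac{m-w}{\phi}.$$
Therefore $m-w\le\frac32\phi(1-\phi)^{n-1}m$. Finally, $\phi(1-\phi)\le1/4$ and $1-\phi\le1/2$, so $\phi(1-\phi)^{n-1}\le2^{-n}$. $\square$
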